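\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathrm W}
\newcommand{\D}{\delta}
\newcommand{\law}{\operatorname{law}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Stability of the logarithmic Sobolev inequality via one Gibbs sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldan, Lehec and Shenfeld used the F\"ollmer process to prove two decomposition theorems for measures which almost saturate the Gaussian logarithmic Sobolev inequality. We derive both from one short argument without stochastic calculus: write a random vector as a normalized sum of blocks, resample each block once, and apply the chain rule for entropy. The argument gives more than the original statements. In particular, the deficit bounds the relative entropy to a Gaussian mixture, with a sharp constant and no dependence on the dimension. As an application we answer their question on discrete mixtures of small Shannon entropy.
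\\
\emph{keywords:} Quantitative functional inequalities, Gaussian mixtures, Gibbs sampler.
\end{abstract}

\section{Introduction}

\subsection{Overview}
Let $\gamma$ be the standard Gaussian measure on $\R^n$ and let $\gamma_b$ be its translate with mean $b$. For a probability measure $\mu=f\gamma$, the relative entropy and the relative Fisher information are
\[
H(\mu\mid\gamma)=\int\log f\,d\mu,\qquad I(\mu\mid\gamma)=\int|\nabla\log f|^2\,d\mu .
\]
The logarithmic Sobolev inequality of Stam \cite{stam} and Gross \cite{gross} says that the deficit
\[
\D(\mu):=\frac12 I(\mu\mid\gamma)-H(\mu\mid\gamma)
\]
is nonnegative. Carlen \cite{carlen} showed that it vanishes only at the measures $\gamma_b$. If $\mu$ satisfies a Poincar\'e inequality, the deficit also controls the quadratic Wasserstein distance $\W_2$ to one of these measures \cite{FIL}. In general it does not, as Eldan, Lehec and Shenfeld \cite{ELS} showed by mixing two distant translates of $\gamma$. This led them to measure stability by the distance to the \emph{mixtures} $\nu*\gamma$.

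As in \cite{ELS}, we assume throughout that $I(\mu\mid\gamma)<\infty$, that is, $\sqrt f\in W^{1,2}(\gamma)$. The entropy and the second moment of $\mu$ are then finite. In the remaining case one sets $\D(\mu)=+\infty$, and lower bounds on the deficit are trivial.

\subsection{Decompositions into mixtures}
Our aim is a simple proof of the following result.

\begin{theorem}[{\cite[Theorems 6 and 8]{ELS}}]\label{thm:ELS}
Let $\mu$ be a probability measure on $\R^n$.
\begin{itemize}
\item[(a)] Some probability measure $\nu$, which is a Dirac mass if $\D(\mu)=0$, satisfies
\[
\W_2^3(\mu,\nu*\gamma)\le 15\sqrt n\,\D(\mu).
\]
\item[(b)] There are random vectors $Y,W$ with $Y+W\sim\mu$ and $\E\langle Y,W\rangle=0$ such that
\[
\W_2^2(\law(Y),\gamma)\le 2\,\D(\mu).
\]
\end{itemize}
\end{theorem}

These are the main results of \cite{ELS} for which the F\"ollmer process is needed, and we know of no other proof of either. The bounds in \cite{ELS} involving the covariance and the Fisher information matrix already have short proofs by scaling there, and the counterexamples are elementary, so we do not revisit them.

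Both parts of Theorem~\ref{thm:ELS} follow from a single decomposition. Given a pair $(X,M)$ with $X\sim\mu$, write $\mu_M$ for the conditional law of $X$ given $M$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure on $\R^n$. There is a pair of random vectors $(X,M)$ with $X\sim\mu$ and $\E[X\mid M]=M$ such that
\begin{equation}\label{eq:main}
\E\,H(\mu_M\mid\gamma_M)\le\D(\mu)
\qquad\text{and}\qquad
\E\,H(\mu_M\mid\mu)\le\D(\mu).
\end{equation}
\end{theorem}

The first inequality says that the pieces $\mu_M$ are nearly Gaussian. The second bounds the mutual information between $X$ and $M$. Averaging over $M$ gives a dimension-free form of Theorem~\ref{thm:ELS}(a).

\begin{corollary}\label{cor:mix}
The law $\nu$ of $M$ satisfies
\[
H(\mu\mid\nu*\gamma)\le\D(\mu)
\qquad\text{and}\qquad
\W_2^2(\mu,\nu*\gamma)\le2\,\D(\mu).
\]
\end{corollary}

\begin{remark}
The constant in the entropy bound is optimal. Let $\mu$ be the centered Gaussian on $\R$ of variance $\sigma<1$. For every $\nu$, Jensen's inequality gives
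\[
H(\mu\mid\nu*\gamma)-H(\mu\mid\gamma)\ge-\log\int e^{(\sigma-1)b^2/2}\,\nu(db)\ge0 .
\]
Moreover $H(\mu\mid\gamma)/\D(\mu)=(\sigma-1-\log\sigma)/(\sigma^{-1}-1+\log\sigma)\to1$ as $\sigma\uparrow1$.
\end{remark}

\subsection{Discrete mixtures}
Let $S(p)=-\sum_x p(x)\log p(x)$ denote the Shannon entropy of a discrete probability measure $p$. Proposition 5 of \cite{ELS} states that $\D(p*\gamma)\le S(p)$, and Question 7 there asks for an approximate converse in $\W_2$. Theorem~\ref{thm:main} leads to a positive answer, which also holds in relative entropy.

\begin{theorem}\label{thm:discrete}
There is a universal constant $C$ such that for every probability measure $\mu$ on $\R^n$, some discrete probability measure $p$ satisfies
\[
S(p)\le C\,\D(\mu),\qquad H(\mu\mid p*\gamma)\le C\,\D(\mu),\qquad \W_2^2(\mu,p*\gamma)\le C\,\D(\mu).
\]
\end{theorem}

\subsection{Methods}
The proof of (a) in \cite{ELS} stops the F\"ollmer process at a well-chosen time and then corrects the variance of the remaining noise. The correction is the source of the factor $\sqrt n$. The proof of (b) is a separate argument. It combines a stochastic integral representation of $\mu$, a covariance estimate for the conditional laws, and a matrix-valued process defined through successive stopping times.

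We instead lift $\mu$ to $(\R^n)^k$ and resample each of the $k$ blocks once. Conditionally on the starting point, the outcome is close to a Gaussian whose covariance is already correct. The proof of Theorem~\ref{thm:main} uses only the logarithmic Sobolev inequality itself and basic properties of entropy. Talagrand's inequality then converts entropy into transport distance.

Several ingredients have precedents. The resampling is the systematic-scan Gibbs sampler \cite{GG}. The martingale $(m_j)$ below is a discrete version of the F\"ollmer drift, and \eqref{eq:lower} is the discrete counterpart of the entropy formula used in \cite{lehec,ELS}. The closest idea is due to Austin \cite{austin}. He decomposes a measure on a product space into approximate products, with mutual information bounded by Han's dual total correlation, by conditioning on a small set of coordinates. The mutual information produced by our sweep is exactly the dual total correlation of the lifted measure. The step we believe to be new is to condition on the starting point of a full sweep, which gives the identity of Lemma~\ref{lem:sweep}.

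\subsection{Organization of paper}
Section~\ref{sec:sweep} contains the resampling identity. Section~\ref{sec:mix} proves Theorem~\ref{thm:main}, Corollary~\ref{cor:mix} and Theorem~\ref{thm:ELS}. Section~\ref{sec:discrete}, which is not needed for these results, proves Theorem~\ref{thm:discrete}.

\section{The Gibbs sweep}\label{sec:sweep}

For $u=(u_1,\dots,u_k)\in(\R^n)^k$ we write $u_{<j}$ and $u_{>j}$ for the blocks before and after the $j$-th one, and $u_{-j}=(u_{<j},u_{>j})$. We use the following standard facts. Relative entropy is jointly convex and jointly weakly lower semicontinuous, and it does not increase when the same map is applied to both measures. It obeys the chain rule
\[
H(\law(U)\mid q_1\otimes\dots\otimes q_k)=\sum_{j=1}^k\E\,H\big(\law(U_j\mid U_{<j})\mid q_j\big),
\]
in which the blocks may be taken in any order. Finally, if $\rho$ is a random probability measure with $\E\rho=\mu$, then for every probability measure $q$,
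\begin{equation}\label{eq:split}
\E\,H(\rho\mid q)=\E\,H(\rho\mid\mu)+H(\mu\mid q).
\end{equation}

\begin{lemma}\label{lem:sweep}
Let $U$ be a random element of $(\R^n)^k$. There is a random element $V$, with the same law as $U$, such that
\[
\E\,H\big(\law(V\mid U)\mid q_1\otimes\dots\otimes q_k\big)
=\sum_{j=1}^k\E\,H\big(\law(U_j\mid U_{-j})\mid q_j\big)
\]
whenever each $q_j=q_j(U_{<j})$ is a probability measure on $\R^n$ depending only on $U_{<j}$.
\end{lemma}

\begin{proof}
Let $P_j(u_{-j})$ be the law of $U_j$ given $U_{-j}=u_{-j}$. For $j=k,k-1,\dots,1$ in turn, given $U$ and $V_{>j}$, draw $V_j$ from $P_j(U_{<j},V_{>j})$. Redrawing one block from its conditional law preserves the joint law. Hence each vector $(U_{<j},V_j,V_{>j})$ is distributed as $U$, and in particular so is $V$.

Once $U$ is given, $q_1\otimes\dots\otimes q_k$ is a fixed product measure. By the chain rule in the order $k,\dots,1$, the left-hand side of the identity equals
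\[
\sum_{j=1}^k\E\,H\big(P_j(U_{<j},V_{>j})\mid q_j(U_{<j})\big).
\]
This is the right-hand side, because $(U_{<j},V_{>j})$ is distributed as $(U_{<j},U_{>j})$.
\end{proof}

\section{Decompositions into mixtures}\label{sec:mix}

Call $\nabla\log(d\rho/d\gamma)$ the \emph{score} of a measure $\rho$. After a translation, the logarithmic Sobolev inequality reads
\begin{equation}\label{eq:lsi}
H(\rho\mid\gamma_b)\le\frac12\int\Big|\nabla\log\frac{d\rho}{d\gamma}-b\Big|^2d\rho,\qquad b\in\R^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $I=I(\mu\mid\gamma)$ and $\D=\D(\mu)$, and fix $k\ge1$. The map $Tu=(u_1+\dots+u_k)/\sqrt k$ sends $\gamma^{\otimes k}$ to $\gamma$. Let $U$ have density $f\circ T$ with respect to $\gamma^{\otimes k}$. Then $TU\sim\mu$ and $H(\law(U)\mid\gamma^{\otimes k})=H(\mu\mid\gamma)$. Set
\[
v=\nabla\log f(TU),\qquad m_j=\E[v\mid U_1,\dots,U_j]\quad(0\le j\le k),
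\]
so that $m_k=v$ and $\E|v|^2=I$.

The gradient of $f\circ T$ in any one block is $(\nabla f\circ T)/\sqrt k$. Hence the score of $\law(U_j\mid U_{-j})$ at $U_j$ is $v/\sqrt k$. Integrating $f\circ T$ and its gradient over the blocks after the $j$-th shows that the score of $\law(U_j\mid U_{<j})$ at $U_j$ is $m_j/\sqrt k$. The chain rule and \eqref{eq:lsi} with $b=0$ therefore give
\begin{equation}\label{eq:lower}
H(\mu\mid\gamma)\le\frac1{2k}\sum_{j=1}^k\E|m_j|^2 .
\end{equation}

Take $V$ from Lemma~\ref{lem:sweep}, and put $X=TV\sim\mu$ and $\rho=\law(X\mid U)$. Let each $b_j\in\R^n$ be a function of $U_{<j}$, and let $b=(b_1+\dots+b_k)/k$. The map $T$ sends the product of the measures $q_j=\gamma_{b_j/\sqrt k}$ to $\gamma_b$, and it does not increase relative entropy. So Lemma~\ref{lem:sweep} and \eqref{eq:lsi} yield
\begin{equation}\label{eq:upper}
\E\,H(\rho\mid\gamma_b)\le\sum_{j=1}^k\E\,H\big(\law(U_j\mid U_{-j})\mid q_j\big)\le\frac1{2k}\sum_{j=1}^k\E|v-b_j|^2 .
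\end{equation}
We use this twice. With $b_j=0$ it gives $\E\,H(\rho\mid\gamma)\le I/2$, which by \eqref{eq:split} means that
\begin{equation}\label{eq:first}
\E\,H(\rho\mid\mu)\le\D .
\end{equation}
With $b_j=m_{j-1}$ we have $\E|v-b_j|^2=I-\E|m_{j-1}|^2$. Shifting the index and using \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:second}
\E\,H(\rho\mid\gamma_b)\le\frac I2-\frac1{2k}\sum_{j=1}^{k}\E|m_j|^2+\frac{\E|m_k|^2}{2k}\le\D+\frac I{2k}.
\end{equation}

Let $M=\E[X\mid U]$ be the barycenter of $\rho$. Then $\E[X\mid M]=M$ and
\[
H(\rho\mid\gamma_b)=H(\rho\mid\gamma_M)+\tfrac12|M-b|^2 .
\]
Since $\mu_M=\E[\rho\mid M]$, convexity turns \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:main}, with an extra term $I/(2k)$ in the first inequality.

It remains to let $k\to\infty$. The pairs $(X,M)$ are bounded in $L^2$ uniformly in $k$, so their laws converge weakly along a subsequence. The identities $\E[(X-M)\varphi(M)]=0$, for bounded continuous $\varphi$, pass to the limit by uniform integrability. The two left-hand sides in \eqref{eq:main} equal
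\[
H\big(\law(X-M,M)\mid\gamma\otimes\law(M)\big)
\quad\text{and}\quad
H\big(\law(X,M)\mid\mu\otimes\law(M)\big),
\]
so the bounds pass to the limit by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
Talagrand's inequality \cite{talagrand} states that $\W_2^2(\rho,\gamma_b)\le2H(\rho\mid\gamma_b)$ for all $\rho$ and $b$. Together with \eqref{eq:main} it gives
\begin{equation}\label{eq:tal}
\E\,\W_2^2(\mu_M,\gamma_M)\le2\,\E\,H(\mu_M\mid\gamma_M)\le2\,\D(\mu).
\end{equation}
Now $\mu=\E\mu_M$ and $\nu*\gamma=\E\gamma_M$, and both $H$ and $\W_2^2$ are jointly convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ELS}]
We prove (a) with $2$ in place of $15$. If $2\D(\mu)\le n$, take $\nu=\law(M)$. By Corollary~\ref{cor:mix},
\[
\W_2^3(\mu,\nu*\gamma)\le(2\D(\mu))^{3/2}\le2\sqrt n\,\D(\mu).
\]
If $2\D(\mu)>n$, take $\nu=\mu$ and use $\W_2^2(\mu,\mu*\gamma)\le n$. When $\D(\mu)=0$, the second inequality in \eqref{eq:main} makes $X$ and $M$ independent. Then $M=\E[X\mid M]$ is constant, so $\nu$ is a Dirac mass.

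For (b), take $Y=X-M$ and $W=M$. These are square integrable and $\E[Y\mid W]=0$, so $\E\langle Y,W\rangle=0$. By convexity, translation invariance and \eqref{eq:tal},
\[
\W_2^2(\law(Y),\gamma)\le\E\,\W_2^2(\law(Y\mid M),\gamma)=\E\,\W_2^2(\mu_M,\gamma_M)\le2\,\D(\mu).\qedhere
\]
\end{proof}

\section{Discrete mixtures}\label{sec:discrete}

In this section $(X,M)$ is the pair from Theorem~\ref{thm:main}, $\D=\D(\mu)$, and $C$ denotes a universal constant which may change from line to line. Since $M$ is constant when $\D=0$, we may assume $\D>0$. The plan is to replace $M$ by a constant outside an event of small entropy, and to discretize it on that event.

Identify measures with their Lebesgue densities, so that $\sqrt\mu$ and $\sqrt{\gamma_x}$ are unit vectors in $L^2(dx)$. Put $c(x)=-2\log\langle\sqrt\mu,\sqrt{\gamma_x}\rangle\ge0$. For every probability measure $\rho$, Jensen's inequality gives $c(x)\le H(\rho\mid\mu)+H(\rho\mid\gamma_x)$. Adding the two inequalities in \eqref{eq:main}, we get
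\begin{equation}\label{eq:overlap}
\E\,c(M)\le2\D .
\end{equation}

\begin{remark}
In particular $c(a)\le2\D$ for some $a\in\R^n$. Projecting $\sqrt f$ on the unit vector $\sqrt{d\gamma_a/d\gamma}$ of $L^2(\gamma)$ gives
\[
\inf_{\lambda\in\R,\ b\in\R^n}\big\|\sqrt f-\lambda e^{\langle b,\cdot\rangle}\big\|_{L^2(\gamma)}^2\le1-e^{-2\D}\le2\D .
\]
For nonnegative functions, this recovers the dimension-free $L^2$ stability theorem of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.
\end{remark}

\begin{lemma}\label{lem:event}
There are a point $a\in\R^n$ and an event $G$ determined by $M$, of probability $\theta$, such that
\[
\theta\log(e/\theta)\le C\D
\qquad\text{and}\qquad
\E\big[|M-a|^2\mathbf 1_{G^c}\big]\le C\D .
\]
\end{lemma}

\begin{proof}
If $\D\ge e^{-20}$, let $G$ be the whole space. Otherwise choose $a$ with $c(a)\le2\D$, and set $\ell=\log(1/\D)$ and $s(x)=\min(|x-a|^2,4\ell)$. We have
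\[
\|\sqrt\mu-\sqrt{\gamma_x}\|^2=2-2e^{-c(x)/2}\le c(x),
\qquad
\langle\sqrt{\gamma_a},\sqrt{\gamma_x}\rangle=e^{-|x-a|^2/8}\le e^{-s(x)/8}.
\]
The triangle inequality gives the first estimate below. The second follows from Cauchy--Schwarz and $\sqrt\D\le e^{-s(x)/8}$:
\[
1-e^{-s(x)/8}\le c(x)+2\D,
\qquad
e^{-c(x)/2}\le e^{-s(x)/8}+\sqrt{2\D}\le(1+\sqrt2)\,e^{-s(x)/8}.
\]
If $s(x)\le16$, the first estimate gives $s(x)\le20(c(x)+2\D)$. If $s(x)>16$, the second gives $c(x)\ge s(x)/4-2\ge s(x)/8$. Hence $\E\,s(M)\le80\D$ by \eqref{eq:overlap}.

Let $G=\{|M-a|^2>4\ell\}$. Then $\E[|M-a|^2\mathbf 1_{G^c}]\le80\D$ and $\theta\le20\D/\ell\le1$. Since $t\log(e/t)$ increases on $[0,1]$,
\[
\theta\log(e/\theta)\le\frac{20\D}{\ell}\Big(\ell+\log\frac{e\ell}{20}\Big)\le40\D.\qedhere
\]
\end{proof}

To discretize, we use the strong functional representation lemma of Li and El Gamal \cite[Theorem 1]{LE}. In natural logarithms it implies the following. If random vectors $X',M'$ have mutual information $J<\infty$, then there are a random element $R$ independent of $X'$ and a measurable map $g$ such that $(X',g(X',R))$ is distributed as $(X',M')$ and
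\begin{equation}\label{eq:sfrl}
\int S\big(\law(g(X',r))\big)\,\mathbb P(R\in dr)\le J+\log\Big(1+\frac J{\log2}\Big)+4\log2\le3J+3 .
\end{equation}
In particular, $g(X',r)$ is discrete for almost every $r$.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Take $a$, $G$ and $\theta$ from Lemma~\ref{lem:event}. Let $N=M$ on $G$ and $N=a$ on $G^c$. Since $N$ is a function of $M$ and $\E[X\mid M]=M$,
\begin{equation}\label{eq:dist}
\E|X-N|^2=\E|X-M|^2+\E|M-N|^2\le\E|X-M|^2+C\D .
\end{equation}
Let $(X',M')$ have the law of $(X,M)$ conditioned on $G$. (If $\theta=0$, skip this step and take $N_r=a$ below.) By \eqref{eq:split}, its mutual information satisfies $J\le\E[H(\mu_M\mid\mu)\mid G]\le\D/\theta$. Take $g$ and $R$ as in \eqref{eq:sfrl}, with $R$ independent of $(X,M)$. Define $N_r=g(X,r)$ on $G$ and $N_r=a$ on $G^c$, and let $p_r$ be the law of $N_r$. Then $(X,N_R)$ is distributed as $(X,N)$. The indicator of $G$ has Shannon entropy at most $\theta\log(e/\theta)$, so
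\begin{equation}\label{eq:shannon}
\E\,S(p_R)\le\theta\log(e/\theta)+\theta(3J+3)\le C\D .
\end{equation}

Put $\kappa=H(\mu\mid\gamma)-\frac12\E|X|^2$. For any square integrable random vector $A$ coupled with $X$, expanding the Gaussian density gives
\[
\E\,H(\mu_A\mid\gamma_A)=\E\,H(\mu_A\mid\mu)+\tfrac12\E|X-A|^2+\kappa .
\]
With $A=M$, this and \eqref{eq:main} show that $\frac12\E|X-M|^2+\kappa\le\D$. With $A=N_r$, the mutual information on the right is at most $S(p_r)$, so
\[
K_r:=\E\,H(\mu_{N_r}\mid\gamma_{N_r})\le S(p_r)+\tfrac12\E|X-N_r|^2+\kappa .
\]
Averaging over $r$ and using \eqref{eq:dist} and \eqref{eq:shannon}, we get $\E[S(p_R)+K_R]\le C\D$. Fix $r$ with $S(p_r)+K_r\le C\D$, and note that both terms are nonnegative. As in the proof of Corollary~\ref{cor:mix}, $H(\mu\mid p_r*\gamma)\le K_r$ and $\W_2^2(\mu,p_r*\gamma)\le2K_r$. So $p=p_r$ has the required properties.
\end{proof}

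\end{document}
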